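\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vv}{\bm{v}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\GCov}{G\text{-}\mathrm{Cov}(D)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
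\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}

\title[The wild McKay correspondence for non-cyclic groups]{The wild McKay correspondence for groups with non-cyclic Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the \(\vv\)-function of the wild McKay correspondence which is valid for every finite group and every representation. We then determine the minimal discrepancy of the quotient variety in two non-cyclic situations. For a quadratic action of an elementary abelian \(p\)-group of any rank, it equals the minimal discrepancy of an explicit determinantal ideal. For the \(2\)-groups of tame representation type, we give a closed formula covering all representations without pseudo-reflections. In particular, in characteristic two, the quotient by a group with no pseudo-reflection whose Sylow \(2\)-subgroup is non-abelian dihedral, semidihedral or generalized quaternion is always log canonical. It is log terminal exactly when no four-subgroup fixes a subspace of codimension two.
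\end{abstract}

\maketitle

\section{Introduction}

This paper is about linear quotient singularities in characteristic \(p>0\) for groups whose Sylow \(p\)-subgroups need not be cyclic. Let \(k\) be an algebraically closed field of characteristic \(p\), and let \(\rho\colon G\to GL(V)\) be a faithful \(d\)-dimensional representation of a finite group without pseudo-reflections. Put \(X=V/G\). Yasuda's wild McKay correspondence \cite{YasDM} expresses the stringy motive of \(X\) as
\[
 \int_{\GCov}\LL^{d-\vv},
\]
an integral over the \(G\)-covers of \(D=\Spec k[[t]]\). The same integral controls the minimal discrepancy \(d(X)\). This leads to two problems: to compute the function \(\vv\), and to decide from the representation whether \(X\) is terminal, canonical, log terminal or log canonical.

For \(G=\Z/p\Z\), both were solved by Yasuda \cite{YasCyc,YasDisc}. Tanno and Yasuda \cite{TY} computed \(\vv\) for \(\Z/p^n\Z\). They also answered the second question for the indecomposable representations of \(\Z/p^2\Z\), and asked for an answer for arbitrary groups. Tanno \cite{Tan} gave a criterion for log canonicity whenever the Sylow \(p\)-subgroups are cyclic, and Tavernier and Yasuda \cite{TavY} treated \(\Z/p\Z\rtimes\Z/m\Z\). For non-cyclic Sylow subgroups, the results we know of concern particular representations. Yamamoto studied three-dimensional quotients in characteristic three \cite{Yam1} and two-dimensional representations of \((\Z/p\Z)^2\) \cite{Yam2}. Permutation representations were studied by Fan \cite{Fan} and Yasuda \cite{YasPerm}.

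Our first result extends the computation of \(\vv\) to all finite groups. The formula of \cite{TY} is written in terms of ramification jumps, which do not determine \(\vv\) in general \cite{Yam2}. We use instead an equation \(F(u)=ua\) of the cover in the group algebra, where \(F\) raises coefficients to the \(p\)-th power. Here we state the case of \(p\)-groups.

\begin{theorem}[Theorem~\ref{thm:v}]
Let \(G\) be a \(p\)-group and \(E\) a \(G\)-cover with equation \(F(u)=ua\), where \(a\in k((t))[G]\) has poles of order at most \(n\). Choose \(q=p^s>2dn\,\#G\) and write
\[
 t^{dn/q}\,\rho\bigl(F^{-s}(a)\dotsm F^{-2}(a)F^{-1}(a)\bigr)=\sum_{i=0}^{q-1}t^{i/q}A_i
\]
with matrices \(A_i\) over \(k((t))\). Then \(\vv(E)\) is the largest pole order of a \(d\times d\) minor of the matrix obtained by stacking \(A_0,\dots,A_{q-1}\).
\end{theorem}

We turn to singularities. An action is called \emph{quadratic} if \((g-1)(h-1)=0\) on \(V\) for all \(g,h\in G\). Then \(G\cong(\Z/p\Z)^r\). In suitable coordinates \(x_1,\dots,x_a,y_1,\dots,y_b\), the \(j\)-th generator fixes each \(x_i\) and sends \(y_i\) to \(y_i+m_{ij}(x)\), where \(M=(m_{ij})\) is a \(b\times r\) matrix of linear forms. Let \(\fa\subset k[x]\) be the ideal of \(r\times r\) minors of the matrix obtained by stacking the matrices \((m_{ij}^{p^s})\) for \(0\le s<r\).

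\begin{theorem}[Theorem~\ref{thm:quad}]
For a quadratic action, \(d(X)\) equals the minimal discrepancy of the pair \((\A^a,\fa^{p-1})\) along the zero locus of \(\fa\).
\end{theorem}

Next we look for groups for which \emph{all} representations can be handled. The group algebra \(kG\) has finite representation type exactly when the Sylow \(p\)-subgroups are cyclic. It has tame (infinite) type exactly when \(p=2\) and they are four-groups \((\Z/2\Z)^2\), dihedral, semidihedral or generalized quaternion \cite{BD}. We settle the tame case. For a \(2\)-group \(S\) acting on \(V\), put
\[
 \mu_S(V)=\min\{\codim V^A-\rank A\mid 1\ne A\subset S\text{ elementary abelian}\}.
\]
A representation of a four-group is \emph{special} if, up to trivial summands, two generators act by
\(\left(\begin{smallmatrix}I&I\\0&I\end{smallmatrix}\right)\) and
\(\left(\begin{smallmatrix}I&B\\0&I\end{smallmatrix}\right)\),
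where \(B\) is a scalar matrix or a Jordan block of size two.

\begin{theorem}[Theorem~\ref{thm:tame}]
Let \(p=2\), and let \(G=S\) be a four-group or a dihedral, semidihedral or generalized quaternion \(2\)-group. Then
\[
 d(X)=\mu_S(V)-1,
\]
unless \(S\) is a four-group and \(V\) is special. In that case, with \(c=\codim V^S\), we have \(d(X)=c-4\) if \(c\ge3\) and \(d(X)=-\infty\) if \(c=2\).
\end{theorem}

\begin{corollary}[Corollary~\ref{cor:tame}]
Let \(p=2\), and suppose that a Sylow \(2\)-subgroup of \(G\) is non-abelian dihedral, semidihedral or generalized quaternion. Then \(X\) is log canonical. It is log terminal if and only if \(\codim V^A\ge3\) for every four-subgroup \(A\). If \(G\) is a \(2\)-group, then
\[
 X\text{ is }
 \begin{cases}\text{terminal},\\ \text{canonical},\\ \text{not log terminal}\end{cases}
 \quad\text{if and only if}\quad
 \begin{cases}\mu_G(V)\ge2,\\ \mu_G(V)\ge1,\\ \mu_G(V)=0.\end{cases}
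\]
\end{corollary}

Together with Tanno's theorem, these results decide log canonicity for every group of finite or tame representation type. No resolution of singularities is assumed.

We do not obtain a finite criterion for all finite groups, and we show that several natural forms of one are false. Restrictions to cyclic subgroups do not decide whether \(X\) is log terminal (Example~\ref{ex:cyclic}). Restrictions to elementary abelian subgroups do not decide it either, already for a \(2\)-group of rank two (Example~\ref{ex:unitary}). Moreover, a general criterion would have to decide log canonicity of determinantal Calabi--Yau hypersurfaces (Corollary~\ref{cor:CY}).

The paper is organized as follows. Section~\ref{sec:v} is devoted to \(\vv\)-functions. In Section~\ref{sec:disc}, we recall the relation between \(\vv\) and discrepancies, and we bound discrepancies by means of traces. Quadratic actions are treated in Section~\ref{sec:quad}, and groups of tame representation type in Section~\ref{sec:tame}.

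\subsection*{Notation and convention}
We put \(K=k((t))\) and extend \(\ord\) to \(\overline K\) with \(\ord t=1\). The order of a matrix or of an element of a group algebra is the least order of its coefficients. We write \(W=V^*\) for the space of linear forms. For a subgroup \(H\), we write \(J_H\subset kH\) for the augmentation ideal and \(\Tr_H=\sum_{h\in H}h\). Thus \(\dim J_HW=\codim V^H\). Except in Section~\ref{sec:v}, the group \(G\) is non-trivial and acts faithfully without pseudo-reflections.

\section{\texorpdfstring{\(\vv\)}{v}-functions}\label{sec:v}

Let \(E\) be a \(G\)-cover of \(D\), and let \(L/K\) be the Galois extension given by a connected component. The \emph{tuning module} is the free \(k[[t]]\)-module
\[
 \Xi_E=\Hom_{\Gal(L/K)}(W,\cO_L)=\{\alpha\in\cO_L^d\mid g(\alpha)=\rho(g)^{-1}\alpha\text{ for all }g\in\Gal(L/K)\}.
\]
Here \(g(\cdot)\) denotes the Galois action on coefficients. The value \(\vv(E)=\vv_V(E)\) is the order of the determinant of a basis of \(\Xi_E\); see \cite[Section~3]{TY}.

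\subsection{Frobenius equations}
Write \(\Gal(L/K)=P\rtimes\langle c\rangle\), where \(P\) is a \(p\)-group and \(c\) has order \(m\) prime to \(p\). Then \(K'=L^P\) equals \(k((t^{1/m}))\). Let \(F\) be the automorphism of \(\overline K[P]\) raising coefficients to the \(p\)-th power.

Choose \(\theta\in L^{\langle c\rangle}\) with \(\Tr_P\theta=1\). The element \(\sum_{g\in P}g(\theta)g^{-1}\) of \(L[P]\) has augmentation \(1\), so it is unipotent. Its inverse \(u\) satisfies
\begin{equation}\label{eq:u}
 g(u)=g^{-1}u\quad(g\in P),\qquad c(u)=c^{-1}uc.
\end{equation}
For any \(u\) of augmentation \(1\) satisfying \eqref{eq:u}, the element \(a=u^{-1}F(u)\) lies in \(K'[P]\). We call \(F(u)=ua\) a \emph{Frobenius equation} of \(E\). This is the classical description of Galois representations by Frobenius modules \cite[Section~4.1]{Katz}.

For instance, let \(P=\langle\sigma_1,\dots,\sigma_r\rangle\) be elementary abelian and \(m=1\), and let \(L\) be given by \(g_j^p-g_j=f_j\). Then we may take
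\[
 u=\prod_j\sum_{i<p}\binom{g_j}{i}(\sigma_j^{-1}-1)^i,\qquad
 a=\prod_j\sum_{i<p}\binom{f_j}{i}(\sigma_j^{-1}-1)^i.
\]

\subsection{The formula}
Choose a basis of \(V\) in which \(\rho(c)\) is diagonal. There is a unique matrix \(Z=\operatorname{diag}(t^{\alpha_1},\dots,t^{\alpha_d})\) with \(\alpha_i\in\frac1m\Z\cap[0,1)\) and \(c(Z)=\rho(c)^{-1}Z\). The proof below approximates \(u\) by \(p\)-power roots of \(a\), as in Abhyankar's expansion of an Artin--Schreier root \cite{Abh}.

\begin{theorem}\label{thm:v}
Let \(n\) be a positive integer with \(\ord a\ge-n\), and let \(q=p^s>2dn\,\#G\). Write
\[
 t^{dn/q}\,\rho\bigl(F^{-s}(a)\dotsm F^{-1}(a)\bigr)Z=\sum_{i=0}^{mq-1}t^{i/mq}A_i
\]
with \(d\times d\) matrices \(A_i\) over \(K\). Then
\[
 \vv(E)=\sum_{j=1}^d\alpha_j-\min_\Delta\ord\Delta,
\]
where \(\Delta\) runs over the \(d\times d\) minors of the matrix obtained by stacking the \(A_i\).
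\end{theorem}

\begin{proof}
By \eqref{eq:u}, the columns of \(\rho(u)Z\) form a \(K\)-basis of \(\Xi_E\otimes K\). Hence \(\Xi_E=\rho(u)Z\Lambda\), where
\[
 \Lambda=\{\xi\in K^d\mid\ord(\rho(u)Z\xi)\ge0\}.
\]
Since \(\det\rho(u)=1\), we have \(\vv(E)=\sum\alpha_j+\ord\det\Lambda\).

Put \(a_s=F^{-s}(a)\dotsm F^{-1}(a)\) and \(\varepsilon=dn/q\). Iterating the Frobenius equation gives \(u=F^{-s}(u)a_s\). The same equation gives \(p\ord u\ge\ord u-n\), so \(\ord u\ge-n\). Thus \(\rho(F^{-s}(u))\) has order at least \(-n/q\) and determinant \(1\). In particular, both it and its inverse have order at least \(-\varepsilon\).

If \(\xi\in\Lambda\), it follows that \(\ord(\rho(a_s)Z\xi)\ge-\varepsilon\). Conversely, this inequality implies
\[
 \ord(\rho(u)Z\xi)\ge-2\varepsilon>-1/\#G.
\]
Then \(\xi\in\Lambda\), because \(\rho(u)Z\xi\) has entries in \(L\).

The exponents \(i/mq\) are distinct modulo \(\Z\) and lie in \([0,1)\). So \(\Lambda\) consists of the \(\xi\) with \(A_i\xi\in k[[t]]^d\) for all \(i\). In other words, \(\Lambda\) is dual to the lattice generated by the rows of the \(A_i\). The determinant of the latter lattice has order \(\min_\Delta\ord\Delta\).
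\end{proof}

\subsection{Two estimates}

\begin{lemma}\label{lem:hyperplane}
Let \(P\) be a \(p\)-group, let \(0\ne y\in J_PW\cap W^P\), and let \(V'\subset V\) be the hyperplane \(y=0\). Then \(\vv_V(E)\ge\vv_{V'}(E)+1\) for every connected \(P\)-cover \(E\).
\end{lemma}

\begin{proof}
The map \(\alpha\mapsto\alpha(y)\) sends \(\Xi_E\) to \(k[[t]]\), and its kernel is the tuning module of \(V'\). Since \(P\) acts trivially on the residue field of \(L\), each \(\alpha\) sends \(J_PW\) into the maximal ideal. So the image is \(t^ik[[t]]\) with \(i\ge1\). In a basis adapted to the kernel, the matrix defining \(\vv_V(E)\) is block triangular, and \(\vv_V(E)=\vv_{V'}(E)+i\).
\end{proof}

\begin{lemma}\label{lem:family}
Let \(p=2\) and \(A\cong(\Z/2\Z)^r\) with \(r\in\{1,2\}\). There is an \(r\)-dimensional family of pairwise non-isomorphic connected \(A\)-covers with \(\vv\le\codim V^A\).
\end{lemma}

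\begin{proof}
Take the covers \(g_j^2+g_j=c_j/t\), where the \(c_j\in k\) are linearly independent over \(\F_2\). Then \(u=\prod_j(1+g_j(\sigma_j+1))\) has order at least \(-1\), and it acts trivially on \(V^A\). So the lattice \(\Lambda\) in the proof above contains \(V^A\) and \(tV\).
\end{proof}

\section{Discrepancies of singularities}\label{sec:disc}

As in \cite{TY}, let \(d(X)\) be the infimum of the discrepancies of the divisors over \(X\) with center in \(X_\sing\). The variety \(X\) is terminal, canonical, log terminal or log canonical according as \(d(X)>0\), \(\ge0\), \(>-1\) or \(\ge-1\). If \(d(X)<-1\), then \(d(X)=-\infty\). By purity of the branch locus, \(X_\sing\) is the image of the locus where \(G\) does not act freely. If \(G\) is a \(p\)-group, the standard top form of \(V\) descends to a generator of \(\omega_X\). In that case discrepancies are integers, and log terminal means canonical.

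\subsection{The wild McKay correspondence}
We use the correspondence in the following form.

\begin{theorem}[{\cite[Corollary~1.4(1)]{YasDM}}]
If \(o\) denotes the trivial cover, then
\[
 d(X)=d-1-\max\Bigl\{\dim X_\sing,\ \dim\int_{\GCov\setminus\{o\}}\LL^{d-\vv}\Bigr\}.
\]
\end{theorem}

For a subgroup \(P\ne1\), let \(m_P(V)\) be the negative of the dimension of \(\int\LL^{-\vv}\) taken over the connected \(P\)-covers. Equivalently, \(m_P(V)\) is the infimum of \(\vv(C)-\dim C\) over the constructible sets \(C\) of such covers on which \(\vv\) is constant. Every non-trivial \(G\)-cover is induced from a connected cover for some \(P\ne1\). Induction is finite-to-one and preserves \(\vv\). Hence
\begin{equation}\label{eq:mckay}
 d(X)+1=\min\bigl\{\codim X_\sing,\ \min_{1\ne P\subset G}m_P(V)\bigr\}.
\end{equation}

\subsection{Differents and traces}
Let \(w\) be a divisorial valuation over \(V\) with value group \(\Z\), and let \(A(w)\) be its log discrepancy. Write \(w|_{k(X)}=e\nu\) with \(\nu\) normalized. Every divisorial valuation over \(X\) arises in this way. Let \(\fd\) be the value of \(w\) on the different of \(k(V)/k(X)\), and put
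\[
 \delta_G(w)=\fd-e+1\ge0.
\]
The next lemma collects standard facts of ramification theory.

\begin{lemma}\label{lem:diff}
Let \(P\subset G\) be the wild inertia group of \(w\).
\begin{enumerate}
\item We have \(eA_X(\nu)=A(w)-\delta_G(w)\) and \(\delta_G(w)=\delta_P(w)\).
\item We have \(\delta_P(w)=\min\{w(\Tr_P\varphi)-w(\varphi)\mid\varphi\in k(V)^\times\}\).
\item If \(H\) is normal in \(P\) and \(0\ne\varphi\in k(V)^H\), then
\[
 \delta_P(w)\le\delta_H(w)+w(\Tr_{P/H}\varphi)-w(\varphi).
\]
\item We have \(w(\xi x)>w(x)\) for \(\xi\in J_P\) and \(0\ne x\in W\). In particular, \(w\) is positive on \(J_PW\).
\end{enumerate}
\end{lemma}

\begin{proof}
The map \(V\to X\) is \'etale in codimension one, so the Hurwitz formula reads \(A(w)-1=e(A_X(\nu)-1)+\fd\). By transitivity of the different \cite[III, Proposition~8]{Ser}, the invariant \(\delta\), measured by \(w\), is additive in towers. It vanishes for a tamely ramified extension such as \(k(V)^P/k(X)\). This proves (1).

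For (2) we may assume \(G=P\). Then \(w\) is the only extension of \(\nu\). By \cite[III, Proposition~7]{Ser}, the trace maps \(\fm_w^i\) onto \(\fm_\nu^{\lfloor(i+\fd)/e\rfloor}\). Now \(e\lfloor(i+\fd)/e\rfloor\ge i+\fd-e+1\), with equality when \(i+\fd\equiv-1\pmod e\). This proves (2). The same argument for \(k(V)^H/k(V)^P\), together with additivity, proves (3). Finally, (4) is the defining property of wild inertia.
\end{proof}

The following consequence is essentially known; see \cite[Section~6]{Yam1} and \cite[Section~6]{Tan}.

\begin{corollary}\label{cor:sylow}
Let \(S\) be a Sylow \(p\)-subgroup of \(G\). Then \(X\) is log terminal (resp.\ log canonical) if and only if \(V/S\) is.
\end{corollary}

\begin{proof}
By additivity, \(\delta_S(w)\le\delta_G(w)\). Equality holds when the wild inertia group lies in \(S\), which is the case for some \(G\)-conjugate of \(w\).
\end{proof}

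For \(v\in V\), let \(\partial_v\) denote the derivative in the direction \(v\).

\begin{lemma}\label{lem:deriv}
\begin{enumerate}
\item If \(z_1,\dots,z_l\in W\) are linearly independent, then \(A(w)\ge\sum w(z_i)\).
\item If moreover the \(z_i\) vanish at \(v\), and \(f\in k[V]\) satisfies \(\partial_vf\ne0\), then
\[
 A(w)\ge w(f)-w(\partial_vf)+\sum w(z_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A wedge product of logarithmic differentials has at most a simple pole along any divisor. For (2), extend the \(z_i\) to a basis \(z_1,\dots,z_{d-1}\) of the forms vanishing at \(v\). The form \(df/f\wedge\bigwedge dz_i/z_i\) is the standard top form multiplied by \(\partial_vf/(fz_1\dotsm z_{d-1})\), up to a constant. Since \(w\ge0\) on \(W\), the inequality follows. For (1), use a basis of \(W\) in the same way.
\end{proof}

\section{The case of quadratic actions}\label{sec:quad}

We keep the notation \(M\) and \(\fa\) of the introduction.

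\subsection{Quotients by translations}
Let \(\cO\supset k\) be a discrete valuation ring with normalized valuation \(w_0\). Let \(\phi\colon\cO^r\to\cO^r\) raise each coordinate to the \(p\)-th power. For a \(b\times r\) matrix \(M\) over \(\cO\), let \(\Lambda(M)\) be the smallest \(\phi\)-stable submodule of \(\cO^r\) containing the rows of \(M\).

The entries of a row \(m\) are roots of \(\prod_{\lambda\in\F_p^r}(T-\lambda\cdot m)\), which is a monic additive polynomial of degree \(p^r\). Hence \(\Lambda(M)\) is generated by the \(\phi^s(m)\) with \(m\) a row and \(0\le s<r\).

\begin{lemma}\label{lem:transl}
Let \(G=(\Z/p\Z)^r\) act faithfully on \(\cO[y_1,\dots,y_b]\) by the translations given by the columns of \(M\). Then \(\cO[y]^G=\cO[z_1,\dots,z_b]\), and the Jacobian \(\det(\partial z_i/\partial y_j)\) is an element of \(\cO\) of valuation
\[
 (p-1)\length(\cO^r/\Lambda(M)).
\]
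\end{lemma}

\begin{proof}
We use induction on \(r\). A change of the \(y_i\) by \(GL_b(\cO)\) does not change \(\Lambda(M)\). So we may assume that the first column is \((c,0,\dots,0)\) with \(c\ne0\). The invariant ring of the first generator is
\[
 \cO[y_1^p-c^{p-1}y_1,\,y_2,\dots,y_b],
\]
and the Jacobian of these generators is \(-c^{p-1}\).

Let \(m_1,\dots,m_b\) be the rows of \(M\). The quotient group acts on this ring faithfully by translations. Its matrix \(M'\) has rows \(\phi(m_1)-c^{p-1}m_1,\ m_2,\dots,m_b\), which we regard as elements of \(0\oplus\cO^{r-1}\). The module \(\cO m_1\oplus\Lambda(M')\) is \(\phi\)-stable, contains the rows of \(M\), and is contained in \(\Lambda(M)\). Hence it equals \(\Lambda(M)\). The colength of \(\Lambda(M)\) is therefore \(w_0(c)\) plus the colength of \(\Lambda(M')\).
\end{proof}

\subsection{Evaluation of discrepancies}

\begin{theorem}\label{thm:quad}
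For a quadratic action, we have
\[
 d(X)+1=\inf\{A_{\A^a}(w_0)-(p-1)w_0(\fa)\},
\]
where \(w_0\) runs over the normalized divisorial valuations over \(\A^a\) with \(w_0(\fa)>0\).
\end{theorem}

\begin{proof}
By the Moore determinant, \(\fa\) vanishes at \(x\) if and only if the columns of \(M(x)\) are linearly dependent over \(\F_p\). So \(X_\sing\) is the preimage of the zero locus of \(\fa\) under \(X\to\A^a\).

Let \(\nu\) be a divisorial valuation over \(X\) with center in \(X_\sing\). Its restriction to \(k(x)\) is non-trivial. By Abhyankar's inequality, it equals \(ew_0\) for a divisorial valuation \(w_0\) and an integer \(e\ge1\). Moreover \(w_0(\fa)>0\).

Apply Lemma~\ref{lem:transl} to the valuation ring of \(w_0\). The Jacobian \(j\) of the resulting \(z_i\) satisfies \(w_0(j)=(p-1)w_0(\fa)\). Choose a smooth birational model \(Y\to\A^a\) on which \(w_0\) is given by a smooth divisor \(Y_0\). Put
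\[
 X'=Y\times\Spec k[z],\qquad X'_0=Y_0\times\Spec k[z].
\]
The valuation \(\nu\) has a center on \(X'\). Indeed, an extension of \(\nu\) to \(k(V)\) is non-negative on the \(y_i\), and hence on the \(z_i\).

The generator \(dx\wedge dy\) of \(\omega_X\) equals \(j^{-1}dx\wedge dz\). After shrinking \(Y\) around the generic point of \(Y_0\), its divisor on \(X'\) is \((A_{\A^a}(w_0)-1-w_0(j))X_0'\). Therefore
\begin{equation}\label{eq:fibre}
 A_X(\nu)=A_{(X',X_0')}(\nu)+e\bigl(A_{\A^a}(w_0)-(p-1)w_0(\fa)\bigr).
\end{equation}
The first term is non-negative, because \(X'\) and \(X_0'\) are smooth. For any \(w_0\) with \(w_0(\fa)>0\), the valuation \(\nu=\ord_{X_0'}\) has center in \(X_\sing\); for it the first term vanishes and \(e=1\). This proves the theorem when the infimum is non-negative. Otherwise both sides are \(-\infty\).
\end{proof}

\begin{corollary}\label{cor:CY}
Suppose that \(a=(p-1)r\) and that the ideal \(I\) of \(r\times r\) minors of \(M\) is non-zero. Then \(X\) is log canonical if and only if \((\PP^{a-1},I^{p-1})\) is.
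\end{corollary}

\begin{proof}
Let \(U\times\Spec k[t]\), with \(U\subset\PP^{a-1}\), be a standard chart of the blowup of \(\A^a\) at the origin. The ideal \(\fa\) is generated by \(I\) and by forms of degree greater than \(r\). So on this chart \(\fa=t^r\fb\) with \(I\subset\fb\subset I+(t)\). Since \(a=(p-1)r\),
\[
 A_{\A^a}(w)-(p-1)w(\fa)=A_{U\times\A^1}(w)-w(t)-(p-1)w(\fb).
\]
As in \eqref{eq:fibre}, we have \(A_{U\times\A^1}(w)-w(t)\ge A_U(w|_{k(U)})\). Here \(A_U\) is extended homogeneously and is zero on the trivial valuation. This proves the ``if'' part.

Conversely, let \(w_0\) be a divisorial valuation over \(U\) with \(A_U(w_0)<(p-1)w_0(I)\). Let \(w\) be its monomial extension with \(w(t)=w_0(I)\). Then \(A_{U\times\A^1}(w)-w(t)=A_U(w_0)\) and \(w(\fb)=w_0(I)\), so \(X\) is not log canonical.
\end{proof}

For example, let \(p=2\), and let \(M\) be any \(r\times r\) matrix of linear forms in \(r\ge3\) variables with irreducible determinant. The action has no pseudo-reflection, since one would give a linear factor of \(\det M\). The quotient is log canonical exactly when the pair formed by \(\PP^{r-1}\) and the hypersurface \(\det M=0\) is.

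\begin{example}\label{ex:cyclic}
Let \(G\) be the additive group of \(\F_{p^2}\). For an additive map \(\chi\colon G\to k\), let \(V(\chi)\) be the representation \((x,y)\mapsto(x,y+\chi(g)x)\). Put \(\chi_0(g)=g\) and \(\chi_1(g)=g^p\).

For \(V(\chi_0)^{\oplus c}\), we have \(w_0(\fa)=(p+1)\min_iw_0(x_i)\). Hence
\[
 d(X)=c-p^2\quad\text{if }c\ge p^2-1,\qquad d(X)=-\infty\quad\text{otherwise}.
\]
In particular, the quotient of \(V(\chi_0)^{\oplus(2p-1)}\) is not log terminal.

Now take \(V(\chi_0)^{\oplus p}\oplus V(\chi_1)^{\oplus(p-1)}\). Let \(e_0\) and \(e_1\) be the least values of \(w_0\) on the \(x\)-coordinates of the two summands. Then \(w_0(\fa)\le e_0+e_1\), and \(w_0(\fa)>0\) forces \(e_0>0\). Since \(A_{\A^a}(w_0)\ge pe_0+(p-1)e_1\), this quotient is canonical. The two representations have isomorphic restrictions to every proper subgroup of \(G\).
\end{example}

\section{The case of tame representation type}\label{sec:tame}

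In this section \(p=2\). An involution is not a pseudo-reflection, so its fixed space has codimension at least two.

\subsection{Special representations}
Let \(A=\langle\sigma_1,\sigma_2\rangle\) be a four-group, and let \(N_i=\sigma_i+1\) act on \(W\). Since \(N_i^2=0\), the action is quadratic if and only if \(\Tr_A=N_1N_2\) vanishes on \(W\). The representation is special if and only if it is quadratic and \(N_2=BN_1\) for an endomorphism \(B\) of \(N_1W\) of one of the following two kinds: \(B\) is scalar, or \(\dim N_1W=2\) and \(B\) has trace zero. The next lemma shows that this does not depend on the generators.

\begin{lemma}\label{lem:special}
A quadratic action of \(A\) is special if and only if \(\Tr_A(xx')\) is a square for all \(x,x'\in W\).
\end{lemma}

\begin{proof}
We have \(\Tr_A(xx')=N_1x\cdot N_2x'+N_2x\cdot N_1x'\). This is a square if and only if
\[
 N_1x\wedge N_2x'+N_2x\wedge N_1x'=0\quad\text{in }\textstyle\bigwedge^2W.
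\]
The identity holds in the special case. Assume that it holds for all \(x,x'\). Since \(\rank N_1\ge2\), the equality \(N_1x=0\) implies \(N_2x=0\). So \(N_2=BN_1\) for a map \(B\colon N_1W\to W\) with \(y\wedge By'+By\wedge y'=0\). Such a map preserves every plane in \(N_1W\) and has trace zero on it. If \(\dim N_1W\ge3\), it preserves every line, and so it is scalar.
\end{proof}

Let \(P\) be non-abelian dihedral, semidihedral or generalized quaternion. We fix \(\sigma\) generating a cyclic subgroup of index two and order \(2n\), and an element \(\gamma\notin\langle\sigma\rangle\). The involution \(\tau=\sigma^n\) is central, and \(\gamma^2\in\{1,\tau\}\). We have \(\gamma\sigma\gamma^{-1}=\sigma^{-1}\), except in the semidihedral case, where \(\gamma\sigma\gamma^{-1}=\sigma^{-1}\tau\) and \(n\ge4\). Every subgroup of \(P\) is cyclic, a four-group, or again of one of these three types.

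\begin{lemma}\label{lem:notspecial}
No four-subgroup of such a group \(P\) acts specially.
\end{lemma}

\begin{proof}
A four-subgroup has the form \(\langle\tau,\gamma\rangle\) for a suitable \(\gamma\). Conjugation by \(\sigma^{n/2}\) fixes \(\tau\) and sends \(\gamma\) to \(\tau\gamma\). If the action were special with \(\gamma+1=B(\tau+1)\), then \(B\) would be similar to \(B+1\). But \(B\) has only one eigenvalue.
\end{proof}

\subsection{An upper bound for the different}

\begin{proposition}\label{prop:key}
Let \(w\) be a divisorial valuation over \(V\). Suppose that its wild inertia group \(P\) is cyclic, dihedral, semidihedral, generalized quaternion, or a four-group which does not act specially. Then \(\delta_P(w)\le A(w)\). The inequality is strict unless \(P\) is a four-group with \(\codim V^P=2\).
\end{proposition}

The proof occupies the rest of this subsection. We write \(\delta=\delta_P(w)\), \(A=A(w)\) and \(J=J_P\), and we use Lemmas~\ref{lem:diff} and~\ref{lem:deriv} without further reference. The case \(P=1\) is trivial.

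\subsubsection{Linear and quadratic traces}\label{sss:first}
Suppose that \(\Tr_Px\ne0\) for some \(x\in W\). Then \(\delta\le w(\Tr_Px)<A\), because \(JW\) contains a form independent of \(\Tr_Px\). This settles the case \(\#P=2\) and the case of a four-group which does not act quadratically.

Suppose that \(f=\Tr_P(xx')\) is not a square for some \(x,x'\in W\). Choose \(v\) such that the linear form \(\partial_vf\) is non-zero. This form vanishes at \(v\), since \(p=2\). Hence \(\delta\le w(f)\le A\). If \(\dim JW\ge3\), then \(JW\) contains a form which vanishes at \(v\) and is independent of \(\partial_vf\); in this case \(\delta<A\). By Lemma~\ref{lem:special}, this settles the remaining four-groups.

From now on \(P\) is either non-abelian or cyclic of order at least four. In the cyclic case, let \(\sigma\) be a generator and \(\tau\) the involution. In both cases \(\tau\) is a square in \(P\) and \(\rank(\tau+1)\ge2\), so \(\dim JW\ge3\). We may therefore assume:
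\begin{equation}\label{eq:square}
 \Tr_P(xx')\text{ is a square for all }x,x'\in W.
\end{equation}
Choose a two-dimensional \(P\)-submodule \(Y\subset(\tau+1)W\).

Let \(H\ni\tau\) be a subgroup of order at least four acting trivially on \(Y\). Let \(\theta_H\in kH\) be the sum of a set of representatives of \(H/\langle\tau\rangle\). If \(y=(\tau+1)x\) and \(y'=(\tau+1)x'\) lie in \(Y\), then \(\Tr_{\langle\tau\rangle}(xx')=xy'+x'y+yy'\). Hence
\begin{equation}\label{eq:trace}
 \Tr_H(xx')=\theta_Hx\cdot y'+\theta_Hx'\cdot y.
\end{equation}
For non-abelian \(P\), we put \(\Sigma=\sum_{0\le i<n}\sigma^i\) and \(\theta=\Sigma(1+\gamma)\), which is a choice of \(\theta_P\). For the index two subgroup \(H=\langle\sigma^2,\gamma\rangle\), we take \(\theta_H=\sum_{0\le i<n/2}\sigma^{2i}(1+\gamma)\). Then \((1+\sigma)\theta_H=\theta\).

\subsubsection{The case where \(P\) acts trivially on \(Y\)}
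Choose \(x,x'\) such that \(y=(\tau+1)x\) and \(y'=(\tau+1)x'\) form a basis of \(Y\). By \eqref{eq:square} and \eqref{eq:trace}, the forms \(\theta_Px\) and \(\theta_Px'\) lie in \(Y\), and the endomorphism \(y\mapsto\theta_Px\), \(y'\mapsto\theta_Px'\) has trace zero. For cyclic \(P\), this is impossible, because \((1+\sigma)\theta_Px=y\) for \(\theta_P=\sum_{i<\#P/2}\sigma^i\). So \(P\) is non-abelian. After a linear change of \(x,x'\), we have
\[
 \theta x=\alpha y,\qquad\theta x'=\alpha y'+\beta y\qquad(\alpha,\beta\in k).
\]

\emph{Suppose that \(P\) is not the quaternion group \(Q_8\).} Replacing \(\gamma\) by \(\sigma\gamma\) adds \((1+\tau)\gamma\) to \(\theta\), and hence adds \(1\) to \(\alpha\). So we may assume \(\alpha\ne0\). The group \(H=\langle\sigma^2,\gamma\rangle\) is not cyclic. Put \(u=\theta_Hx\) and \(u'=\theta_Hx'\); these lie in \(JW\).

The forms \(u,u'\) are \(H\)-invariant. Indeed, multiplication by \(h\in H\) changes some of the representatives by the factor \(\tau\). The parity of their number is given by the transfer of \(h\) to \(\langle\tau\rangle\), which is \(h^{\#H/2}=1\).

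Since \((1+\sigma)u=\alpha y\) and \((1+\sigma)u'=\alpha y'+\beta y\), the forms \(u,u',y,y'\) are linearly independent. Differentiate \(f=\Tr_H(xx')=uy'+u'y\) along a vector at which \(u=1\) and \(u'=y=y'=0\). The derivative is \(y'\), so
\[
 \delta_H(w)\le w(f)\le A-w(u')-w(y).
\]
Using the \(H\)-invariant element \(u\), we get
\[
 \delta\le\delta_H(w)+w(y)-w(u)\le A-w(u)-w(u')<A.
\]

\emph{Suppose that \(P=Q_8\).} Then \(\theta=(1+\sigma)(1+\gamma)\). The form \(z=(1+\sigma)x\) satisfies
\[
 (1+\sigma)z=y,\qquad(1+\gamma)z=(\alpha+1)y.
\]
So \(gz=z+\chi(g)y\) for an additive map \(\chi\colon P\to k\). Put
\[
 \xi=\sum_{g\in\{1,\sigma,\gamma,\sigma\gamma\}}\chi(g)g=\sigma+(\alpha+1)\gamma+\alpha\sigma\gamma.
\]
Since \(\Tr_P(xx')=\beta y^2\), we obtain
\[
 f:=\Tr_P(xx'z)=yy'\,\xi x+y^2(\xi x'+\beta z).
\]
The operator \(1+\sigma\) sends \(\sigma x\), \(\gamma x\) and \(\sigma\gamma x\) to \(z+y\), \(z+\alpha y\) and \(z+(\alpha+1)y\) respectively. Hence \((1+\sigma)\xi x=y\), and \(\xi x\notin Y\). Choose \(v\) at which \(Y\) vanishes and \(\xi x=1\). Then \(\partial_vf=y(y'+cy)\) for some \(c\in k\), so \(w(f)\le A\). Thus \(\delta\le w(f)-w(z)<A\).

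\subsubsection{The case where \(P\) acts non-trivially on \(Y\)}
Now \(Y\) has a basis \(y,y'\) with \(y'\) invariant and \(gy=y+\ell(g)y'\), where \(\ell\colon P\to k\) is additive and non-zero. We have \(w(y)<w(y')\), and \(w(y)\) is the least value of \(w\) on \(Y\). Choose \(x\) with \((\tau+1)x=y\), and put \(x'=(1+\sigma)x\) and \(x''=(1+\gamma)x\), the latter only for non-abelian \(P\).

Assume first that \(P\) is non-abelian. Put \(\kappa=1\) if \(P=Q_8\) and \(\kappa=0\) otherwise. We claim that
\begin{equation}\label{eq:theta}
 \theta x'=\ell(\sigma\gamma)y',\qquad\theta x''=\kappa\ell(\sigma)y'.
\end{equation}
For the first equality, note that \((1+\gamma)\Sigma x'=(1+\gamma)y=\ell(\gamma)y'\). The sums \(\Sigma\) and \(\gamma\Sigma\gamma^{-1}\) differ by the factor \(\tau\) in an odd number of terms: \(n/2-1\) in the semidihedral case, and \(n-1\) otherwise. Since \((\tau+1)x'=\ell(\sigma)y'\), we get \(\theta x'=(\ell(\gamma)+\ell(\sigma))y'\). For the second, \(\theta x''=\Sigma(1+\gamma^2)x\). This is zero if \(\gamma^2=1\), and otherwise equals \(\Sigma y=\binom n2\ell(\sigma)y'\). The coefficient \(\binom n2\) is odd only for \(n=2\), so the claim follows.

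The form \(z=\ell(\gamma)x'+\ell(\sigma)x''\) is \(\tau\)-invariant and lies in \(JW\). By \eqref{eq:theta},
\[
 \Tr_{P/\langle\tau\rangle}z=\bigl(\ell(\gamma)\ell(\sigma\gamma)+\kappa\ell(\sigma)^2\bigr)y'.
\]
If this is non-zero, then, since \(\delta_{\langle\tau\rangle}(w)\le w(y)\),
\[
 \delta\le w(y)+w(y')-w(z)<A.
\]
If it is zero, then either \(P\ne Q_8\) and \(\ell(\gamma)\ell(\sigma\gamma)=0\), or \(P=Q_8\) and \(\ell(\gamma)/\ell(\sigma)\) is a primitive cube root of unity. These two cases and the cyclic case remain.

\emph{Suppose that \(P\ne Q_8\).} For non-abelian \(P\), we may assume \(\ell(\gamma)=0\) after replacing \(\gamma\) by \(\sigma\gamma\) if necessary, and we put \(H=\langle\sigma^2,\gamma\rangle\). For cyclic \(P\), we put \(H=\langle\sigma^2\rangle\). Rescale \(y'\) so that \(\ell(\sigma)=1\). Then \((\tau+1)x'=y'\), the group \(H\) acts trivially on \(Y\), and
\[
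 \delta\le\delta_H(w)+w(y')-w(y).
\]
If \(H=\langle\tau\rangle\), this gives \(\delta\le w(y')<A\).

Otherwise put \(u=\theta_Hx\), \(u'=\theta_Hx'\) and \(f=\Tr_H(xx')=uy'+u'y\). We have \(\delta_H(w)\le w(f)-w(x')\) and \(w(x')>0\). It therefore suffices to show that
\begin{equation}\label{eq:goal}
 w(f)\le A+w(y)-w(y').
\end{equation}

If \(u'\notin Y\), choose \(v\) at which \(Y\) vanishes and \(u'=1\). Then \(\partial_vf=y+cy'\) has value \(w(y)\). So \(A\ge w(f)+w(y')\), and \eqref{eq:goal} holds. This covers cyclic \(P\), where \((1+\sigma^2)u'=y'\) for \(\theta_H=\sum_{i<\#H/2}\sigma^{2i}\).

Suppose that \(u'\in Y\). By \eqref{eq:theta}, \((1+\sigma)u'=y'\). Hence \(u'=y+cy'\), and \(f=y^2+\tilde uy'\) with \(\tilde u=u+cy\). If \(w(f)\le2w(y)\), then \eqref{eq:goal} follows from \(A\ge w(y)+w(y')\). If not, then \(w(\tilde u)+w(y')=2w(y)\). This gives \(w(y')\le2w(y)\). It also gives \(w(\tilde u)<w(y)\), so \(\tilde u\notin Y\). Differentiating along a vector at which \(Y\) vanishes and \(\tilde u=1\), we get
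\[
 w(f)\le A-w(y)\le A+w(y)-w(y').
\]

\emph{Suppose that \(P=Q_8\).} The values of \(\ell\) are \(0,c,c\omega,c\omega^2\), where \(c\ne0\) and \(\omega\) is a primitive cube root of unity. Put \(f=\Tr_P(x^3)\), and choose \(v\) at which \(y=0\) and \(y'=1\). With \(\varphi(g)=(gx)(v)\), we have
\[
 \partial_vf=\sum_{g\in P}\varphi(g)(gx)^2=(\xi x)^2,\qquad\xi=\sum_{g\in P}\varphi(g)^{1/2}g.
\]
Since \(\varphi(\tau g)=\varphi(g)+\ell(g)\), we get
\[
 \sum_{g\in P}\varphi(g)=\sum_{g\in P/\langle\tau\rangle}\ell(g)=0,\qquad
 \sum_{g\in P}\varphi(g)\ell(g)^2=\sum_{g\in P/\langle\tau\rangle}\ell(g)^3=c^3.
\]
Hence \(\xi y=c^{3/2}y'\). Put \(z_1=\xi x\) and \(z_2=(1+\sigma)z_1\). Then
\[
 (1+\sigma)z_2=(1+\tau)z_1=c^{3/2}y'.
\]
So \(z_1,z_2,y'\) are linearly independent, and \(w(z_1)<w(z_2)<w(y')\). Subtracting multiples of \(y'\) from \(z_1\) and \(z_2\) gives independent forms which vanish at \(v\) and have the same values under \(w\). Therefore
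\[
 A\ge w(f)-2w(z_1)+w(z_1)+w(z_2)>w(f)\ge\delta.
\]
This completes the proof of Proposition~\ref{prop:key}. \qed

\subsection{Evaluation of discrepancies}
We now pass from the bound on the different to the exact value of \(d(X)\).

\begin{lemma}\label{lem:induction}
Let \(P\ne1\) be a cyclic, dihedral, semidihedral or generalized quaternion \(2\)-group, or a four-group. Let \(V\) be a representation with \(\mu_P(V)\ge i\ge1\), which is not special if \(P\) is a four-group. Then \(m_P(V)\ge i\).
\end{lemma}

\begin{proof}
The inequality \(\mu_P(V)\ge1\) implies that the action is faithful and has no pseudo-reflection. It also implies that every four-subgroup has a fixed space of codimension at least three. By Lemma~\ref{lem:notspecial} and Proposition~\ref{prop:key}, \(V/P\) is log terminal, and hence canonical. So \eqref{eq:mckay} gives the case \(i=1\).

Let \(i\ge2\). Choose \(0\ne y\in J_PW\cap W^P\), and let \(V'\) be the hyperplane \(y=0\). For each subgroup \(A\), we have \(\dim J_A(W/ky)\ge\dim J_AW-1\). Hence \(\mu_P(V')\ge i-1\).

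If \(P\) is a four-group, we must choose \(y\) so that \(V'\) is not special. Since \(V'^P\) has codimension at least three in \(V'\), the representation \(V'\) can be special only if \((N_2+\lambda N_1)W\subset ky\) for some \(\lambda\in k\). This inclusion implies \(N_1N_2=0\), so any \(y\) works if \(V\) is not quadratic. If \(V\) is quadratic, then \(J_PW\subset W^P\) has dimension at least four. As \(\rank N_1\ge3\), at most one \(\lambda\) satisfies \(\rank(N_2+\lambda N_1)\le1\). For such a \(\lambda\) the rank is one, because \(V\) is not special, and we choose \(y\) outside the image.

By Lemma~\ref{lem:hyperplane} and induction, \(m_P(V)\ge m_P(V')+1\ge i\).
\end{proof}

\begin{theorem}\label{thm:tame}
Let \(S\) be a four-group or a dihedral, semidihedral or generalized quaternion \(2\)-group, acting on \(V\) faithfully without pseudo-reflections.
\begin{enumerate}
\item Unless \(S\) is a four-group and \(V\) is special, we have \(d(V/S)=\mu_S(V)-1\).
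\item If \(S\) is a four-group and \(V\) is special, put \(c=\codim V^S\). Then \(d(V/S)=c-4\) for \(c\ge3\), and \(d(V/S)=-\infty\) for \(c=2\).
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Put \(\mu=\mu_S(V)\). Elementary abelian subgroups of \(S\) have rank at most two, so \(\mu\ge0\). By Lemma~\ref{lem:family} and \eqref{eq:mckay}, we have \(d(V/S)+1\le\mu\).

No four-subgroup of \(S\) acts specially. Hence \(V/S\) is log canonical by Proposition~\ref{prop:key}, which settles the case \(\mu=0\). If \(\mu\ge1\), then Lemma~\ref{lem:induction} gives \(m_P(V)\ge\mu\) for every subgroup \(P\ne1\). The singular locus has codimension at least \(\mu+1\). So \eqref{eq:mckay} gives \(d(V/S)+1\ge\mu\).

(2). We apply Theorem~\ref{thm:quad} with \(a=c\). The eigenvalue \(\lambda\) of \(B\) is not in \(\F_2\), because each involution has a fixed space of codimension at least two.

If \(B\) is scalar, the rows of \(M\) are \((x_i,\lambda x_i)\). Then \(w_0(\fa)=3\min_iw_0(x_i)\), while \(A_{\A^c}(w_0)\ge c\min_iw_0(x_i)\), with equality for the blowup of the origin. This gives the stated values.

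If \(B\) is a Jordan block, then \(\det M=x_2^2\) in suitable coordinates, and the other generators of \(\fa\) have degree at least three. The monomial valuation with \(w_0(x_1)=2\) and \(w_0(x_2)=3\) has log discrepancy \(5\), while \(w_0(\fa)\ge6\). So \(d(V/S)=-\infty\).
\end{proof}

\begin{corollary}\label{cor:tame}
Let \(S\) be a Sylow \(2\)-subgroup of \(G\).
\begin{enumerate}
\item Suppose that \(S\) is non-abelian dihedral, semidihedral or generalized quaternion. Then \(X\) is log canonical. It is log terminal if and only if every four-subgroup has a fixed space of codimension at least three. If \(G=S\), then \(X\) is canonical (resp.\ terminal) if and only if \(\mu_S(V)\ge1\) (resp.\ \(\mu_S(V)\ge2\)).
\item Suppose that \(S\) is a four-group. Put \(c=\codim V^S\), and put \(\epsilon=1\) if \(S\) acts specially and \(\epsilon=0\) otherwise. Then \(X\) is log canonical if and only if \(c\ge2+\epsilon\), and log terminal if and only if \(c\ge3+\epsilon\).
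\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:tame} with Corollary~\ref{cor:sylow}.
\end{proof}

For the groups in Theorem~\ref{thm:tame}, the minimal discrepancy is attained on an elementary abelian subgroup. The last example shows that this fails for other \(2\)-groups of rank two.

\begin{example}\label{ex:unitary}
Let \(P=\{(a,b)\in\F_{16}^2\mid b^4+b=a^5\}\) be the unitary unipotent group of order \(64\). It acts on \(k^3\) by
\[
 x_0\mapsto x_0+ax_1+bx_2,\qquad x_1\mapsto x_1+a^4x_2,\qquad x_2\mapsto x_2.
\]
Let \(V\) be the direct sum of four copies. All involutions lie in the center \(\{a=0\}\cong\F_4\), which acts specially with \(c=4\). So the quotient of \(V\) by any elementary abelian subgroup is canonical.

Let \(w\) be the monomial valuation with weights \(0,1,5\) on \(x_0,x_1,x_2\) in each copy. Then \(A(w)=24\), and \(P\) is the wild inertia group of \(w\). The image of a monomial of weight \(l\) under \((a,b)\) is a combination of terms \(a^ib^j\) times monomials of weight \(l+i+5j\). Using \(b^4=b+a^5\) and \(a^{16}=a\), we can reduce \(a^ib^j\) to a combination of terms with \(i<16\) and \(j<4\) without increasing \(i+5j\). Among these terms, only \(a^{15}b^3\) has non-zero sum over \(P\).

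Thus \(\Tr_P\) raises the value of every polynomial by at least \(30\). The same holds for rational functions, since these can be written with invariant denominators. By Lemma~\ref{lem:diff}, \(\delta_P(w)\ge30>A(w)\), and \(V/P\) is not log canonical.
\end{example}

\end{document}
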